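\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Y{\mathbb Y}\def\T{\mathbb T}
\def\H{\mathcal H}\def\cU{\mathcal U}\def\cM{\mathcal M}\def\cE{\mathcal E}
\def\cP{\mathcal P}\def\sS{\mathscr S}
\def\d{\delta}\def\e{\epsilon}\def\s{\sigma}\def\pa{\partial}\def\bs{\setminus}
\def\id{\mathrm{id}}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\begin{document}

\begin{center}\Large\textbf{Sliding stability and instability for 2-dimensional minimal cones}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} We show that the sliding stability of 2-dimensional minimal cones, proved by X.~Liang in $\R^3$, fails in $\R^n$ for every $n\ge4$. This follows from a sharp criterion. The relative positions in which the union of two planes is minimal form a convex set, and the union is sliding stable exactly at the interior points of this set. In particular it is minimal and sliding stable when both characteristic angles exceed $\arccos\frac13$. These results hold in the Almgren sense and in the $\Z_2$-topological sense. We also prove that all 2-dimensional minimal cones of $\R^3$ have the stronger property of topological stability, in every ambient dimension and for every coefficient group.

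\section{Introduction}

In this article we determine the Euclidean spaces in which every 2-dimensional minimal cone is sliding stable, and we give a necessary and sufficient condition for a union of two planes to be sliding stable. The question arises in the construction of singularities for Plateau's problem.

Minimal sets in the sense of Almgren \cite{Al} are a model for soap films. Their blow-up limits are minimal cones \cite{Da}, so a list of minimal cones is a list of possible singularities. In $\R^3$ the 2-dimensional ones are the planes, the $\Y$ sets and the $\T$ sets \cite{Ta}. No list is known in $\R^4$. Liang proved that $Y\times Y$ is minimal \cite{YY}, and that so is the union of two almost orthogonal planes \cite{2p,topo}. The latter proof is by compactness and gives no explicit angle. Morgan \cite{Mo93} conjectured the exact angle condition, and Lawlor \cite{La} proved its necessity.

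To treat other unions, Liang introduced sliding stability: the cone should still minimize measure in a suitable convex domain when its boundary may slide a little. Almost orthogonal unions of sliding stable cones with a uniqueness property are again minimal and sliding stable \cite{2T}. In \cite{St} she proved that all 2-dimensional minimal cones are measure stable, and that those of $\R^3$ are sliding stable. The case of $Y\times Y$ was settled in \cite{StYY}. Thus all known 2-dimensional minimal cones are sliding stable. The general case is left open in the introduction of \cite{2T}, and \cite{StYY} asks which cones have the property.

Here is an account of our results. The position of two planes that meet only at $0$ is given by a $2\times2$ matrix, whose singular values are the cosines of the characteristic angles. Items $1^\circ$--$3^\circ$ hold both in the Almgren sense and in the $\Z_2$-topological sense.

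$1^\circ$ The matrices for which the union is minimal form a convex set $\cM$. It contains every position with both angles at least $\arccos\frac13\approx70.5^\circ$ (Theorem \ref{convex}).

$2^\circ$ \emph{The union is sliding stable if and only if its matrix is interior to $\cM$} (Theorem \ref{main}). This is the main theorem.

$3^\circ$ \emph{For each $n\ge4$ there is a one-parameter family of 2-dimensional minimal cones in $\R^n$ that are not sliding stable} (Corollary \ref{counter}). So the sliding theorem of \cite{St} holds in no higher dimension, and measure stability does not imply sliding stability. The instability persists if the boundary is required to stay a Lipschitz graph, a restriction considered in \cite{StYY}.

$4^\circ$ The minimal cones of $\R^3$ are $G$-topological stable in every $\R^n$, for every abelian group $G\ne0$ (Theorem \ref{R3}). The new case is $\T$. For this cone, the topological result of the arXiv version of \cite{St} is the weaker sliding property, with $G=\Z$ and $n=3$; the sliding property for all groups is reported in \cite{StYY}. Unlike \cite{St}, we get no explicit sliding distance.

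We do not compute $\cM$, which is the object of Morgan's conjecture. When the two angles are equal, our unstable cone has an angle between $60^\circ$ and $\arccos\frac13$, and the conjecture predicts $60^\circ$.

A few words on the proofs. We fix the planes and vary the Euclidean metric. In dimension 2, area is a concave function of the metric, and this gives $1^\circ$. Overlaps are controlled by multiplicities modulo 2, an idea used in \cite{YY,HLZ}. For $2^\circ$ we cut a sliding competitor along two well chosen cylinders, recenter it and enlarge it. This makes a competitor that beats the cone do still better, and both implications follow by repeating the operation. For $4^\circ$ we combine the paired calibration of \cite{LM}, used also in \cite{St}, with an infiltration argument as in \cite{Le}.

Section 2 contains the definitions. Section 3 treats the minimality of unions of two planes, Section 4 the cutting operation, and Section 5 the criterion. The cones of $\R^3$ are treated in Section 6.

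\section{Definitions and preliminaries}

\subsection{Notation}

$\H^d$ is the $d$-dimensional Hausdorff measure, and $|I|$ is the length of an arc $I$;

$J\psi$ is the 2-dimensional Jacobian of $\psi$ along the set over which we integrate;

$\psi_\#\mu$ is the image of the measure $\mu$ under $\psi$.

\subsection{Minimal cones and their stabilities}

We follow \cite{St}, and quote its arXiv numbering. A \emph{deformation} is a Lipschitz map of $\R^n$ that is the identity outside a compact set. The images of a closed set $K$ under deformations are its \emph{Almgren competitors}. A closed set $E$ is a \emph{$G$-topological competitor} for $K$ if, for some bounded convex set $B$, we have $E\bs B=K\bs B$ and every Euclidean $(n-3)$-sphere outside $B\cup K$ that is nonzero in $H_{n-3}(\R^n\bs K;G)$ is nonzero in $H_{n-3}(\R^n\bs E;G)$. It is a competitor \emph{in} an open set $U$ if $\bar B\subset U$. Deformations of $G$-topological competitors are $G$-topological competitors \cite{topo}. In either setting, $K$ is \emph{minimal} if it has locally finite measure and $\H^2(K\bs E)\le\H^2(E\bs K)$ for all competitors $E$.

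A reduced 2-dimensional minimal cone $K$ meets the unit sphere in a net $X$ of great circles and arcs of great circles, with triple junctions $\xi_j$ \cite{Da}. Its convex domain is
\[\cU=\cU(K,\eta)=\{x\in B(0,1):\langle x,y\rangle<1-\eta\ \ \forall y\in X,\quad\langle x,\xi_j\rangle<1-2\eta\ \ \forall j\}.\]
We allow all $\eta\in(0,1)$ for unions of planes, and all $\eta\in(0,\frac12)$ for $\Y$ and $\T$.

\begin{defn}
A $\d$-sliding deformation is the final map $\varphi_1$ of a homotopy $\varphi_t:\bar\cU\to\bar\cU$ such that $\varphi_0=\id$, $\varphi_1$ is Lipschitz, $\varphi_t(\pa\cU)\subset\pa\cU$, and $|\varphi_t(x)-x|<\d$ on $K\cap\pa\cU$.

The Almgren $\d$-sliding competitors are the sets $\varphi_1(K\cap\bar\cU)$ and their Hausdorff limits. The $G$-topological ones are the sets $\varphi_1(E\cap\bar\cU)$, where $E$ is a $G$-topological competitor in $\cU$.

In either setting, $K$ is $(\eta,\d)$-sliding stable if all these sets have measure at least $\H^2(K\cap\bar\cU)$. It is sliding stable if this holds for some $\eta$ and $\d$.
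\end{defn}

\begin{defn}\label{strong}
Let $V_\d=\{x\in\pa\cU:\mathrm{dist}(x,K)\le\d\}$. The cone $K$ is $(\eta,\d)$-$G$-topological stable if $\H^2(F\cap\bar\cU)\ge\H^2(K\cap\bar\cU)$ for every closed set $F$ such that $F\bs\bar\cU=K\bs\bar\cU$, $F\cap\pa\cU\subset V_\d$, and $F\cup V_\d$ is a $G$-topological competitor for $K$.
\end{defn}

\begin{pro}[\cite{St}, part $2^\circ$ of the proof of Proposition 4.2, and Proposition 4.3]\label{ambient}
Let $\d<\eta$. A cone that is $(\eta,\d)$-$G$-topological stable in $\R^m$ has the same property in $\R^n$ for $n\ge m$, and is $(\eta,\d)$-$G$-topological sliding stable there.
\end{pro}

\subsection{Approximation}

\begin{thm}[\cite{Fv}, Theorem 3; see also \cite{FFL}]\label{poly}
Let $F\subset\R^4$ be compact, with $\H^2(F)<\infty$, and let $\e>0$. There is a Lipschitz map $\phi$ with $|\phi-\id|\le\e$ such that $\phi(F)$ lies in a finite 2-dimensional polyhedron and $\H^2(\phi(F))\le\H^2(F)+\e$.
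\end{thm}

Subdivide the polyhedron finely, and project radially in each triangle that $\phi(F)$ does not cover. This gives a polyhedron $\Pi$ with $\H^2(\Pi)\le\H^2(F)+\e$, and a continuous map $F\to\Pi$ that moves points by less than $2\e$. Since $\Pi$ is a neighborhood retract, the map extends to a neighborhood of $F$ with the same bound.

We also use standard facts on compact semialgebraic sets \cite{BCR,DK}. Pairs of such sets can be triangulated, and semialgebraic maps are piecewise smooth. A continuous map between such sets is a uniform limit of continuous semialgebraic maps. If it is semialgebraic on a closed semialgebraic subset, some continuous semialgebraic map agrees with it there. Finally, such a set has a triangulation that is $C^1$, hence Lipschitz, on each closed simplex \cite{OS}.

\section{Minimality for unions of two planes}

In Sections 3--5 we work in one of two settings, Almgren or $\Z_2$-topological. Write $\R^4=P_1\oplus P_2$ with $P_i=\R^2$. For a $2\times2$ matrix $C$ with operator norm $\|C\|<1$, set
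\[g_C(x_1,x_2)=|x_1|^2+|x_2|^2+2\langle x_1,Cx_2\rangle.\]
Let $K_C$ be $P_1\cup P_2$ in the Euclidean space $(\R^4,g_C)$, viewed as a subspace of $\R^n$, $n\ge4$. Every union of two planes meeting only at $0$ is isometric to some $K_C$. The closed unit disc $\Delta_i$ of $P_i$ and its boundary $X_i$ do not depend on $C$. Put $X=X_1\cup X_2$.

Metric notions refer to $g_C$. We fix $c_0<1$ with $\|C\|\le c_0$. The letter $M$ denotes constants that depend only on $c_0$, unless otherwise stated.

Let $z_i$ be the orthogonal projection to $P_i$, and $w_i=\id-z_i$. Let $Q=\{|z_1|\le1,|z_2|\le1\}\subset\R^4$, with nearest point projection $p_Q$. Near $X_i$, we have $p_Q=z_i/|z_i|+w_i$ where $|z_i|\ge1$.

Put $\kappa=(1-c_0)/2$ and $s=\kappa^2/16$. We always take $0\le\d\le s$. Let $H_\d$ be the convex hull of the two sets $\{|z_i|\le1,|w_i|\le\d\}$. If $x=(1-\lambda)y_1+\lambda y_2$ with $y_i$ in these sets, then $|z_1(x)|\le1-\lambda\kappa$ and $|w_1(x)|\le\d+2\lambda$. Hence $H_\d\subset Q$, and
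\be\label{hull}|w_i|\le\d+2(1-|z_i|)/\kappa\quad\text{on }H_\d.\ee
On the layer $N_i=H_\d\cap\{|z_i|>1-s\}$ we get, for $j\ne i$,
\be\label{layer}|w_i|\le\kappa/4,\qquad|z_j|\le1-\kappa,\qquad|w_j|\ge\kappa/2.\ee
In particular $N_1$ and $N_2$ have disjoint closures.

\subsection{Parametrized competitors}

A \emph{model} is a set $\Sigma=\Sigma_1\cup\Sigma_2$. In the Almgren setting, $\Sigma_i=\Delta_i$. In the topological setting, $\Sigma_i$ is $\Delta_i$ with finitely many embedded polyhedral cross-caps, inserted in small disjoint balls that lie in the interior of $H_0$ and miss the other plane.

\begin{defn}
$\sS_\d$ is the class of continuous semialgebraic maps $f$ from a model to $\R^4$ such that
\be\label{bc}|z_i(f(x))|=1\quad\text{and}\quad|f(x)-x|\le\d\qquad\text{for }x\in X_i,\ i=1,2.\ee
Write $F=f(\Sigma)$, and let $E_i$ be the set of points with a finite odd number of preimages in $\Sigma_i$. The deficit, the overlap and the excess of $f$ are
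\[D(f)=2\pi-\H^2(F),\qquad a(f)=\H^2(E_1\cap E_2),\qquad\cE(f)=a(f)-D(f).\]
\end{defn}

If $\zeta:F\to P_i$ is Lipschitz and semialgebraic, degree theory modulo 2 gives, for almost every $y\in P_i$,
\be\label{parity}\#(E_j\cap\zeta^{-1}(y))\equiv\text{winding number of }\zeta\circ f|_{X_j}\text{ around }y\pmod2.\ee
So $z_i(E_i)$ covers almost all of $\Delta_i$, and
\be\label{excess}\H^2(E_i)\ge\int_{E_i}Jz_i\ge\pi,\qquad\cE(f)\ge\sum_i(\H^2(E_i)-\pi)\ge0.\ee

For $-\frac12\le\lambda\le1$ set $W_\lambda(f)=\H^2(F)+\lambda a(f)$. For a Lipschitz semialgebraic map $\psi$, the area formula gives
\be\label{weight}W_\lambda(\psi\circ f)\le\int_F(1+\lambda1_{E_1\cap E_2})J\psi.\ee
Indeed, a point with a single preimage in $F$ has the same weight as this preimage, and the sum of any two weights is at least $\max(1,1+\lambda)$.

Call $f\in\sS_\d$ \emph{confined} if $F\subset H_\d$. Composing with the nearest point projection to $H_\d$ makes $f$ confined and keeps $f|_X$. By \eqref{weight} it increases no $W_\lambda$. In particular it does not decrease $D$ or increase $\cE=W_1-2\pi$.

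For confined $f$, consider the positive measures $\mu_i=z_{i\#}(\H^2|_F)-\H^2|_{\Delta_i}$ on $\Delta_i$, and set
\[\beta(\s)=\sum_i\mu_i(\{|y|>1-\s\}),\qquad0<\s\le s.\]
Let $\tau_i(x)$ be the norm of $w_i$ restricted to the tangent plane of $F$ at $x$. Then
\be\label{tilt}\tau_i^2\le1-(Jz_i)^2\le2(1-Jz_i).\ee

\begin{lem}\label{layers}
Let $f\in\sS_\d$ be confined. Then:

$1^\circ$ $\beta(s)\le M\cE(f)$;

$2^\circ$ the part of $E_1\cap E_2$ where $\max_i|z_i|>1-\s$ has measure at most $2\beta(\s)$.
\end{lem}

\begin{proof}
$1^\circ$ Let $N=N_1\cup N_2$. We have
\[\H^2(F\bs N)+a(f)\ge\sum_i\H^2(E_i\bs N)\ge2\pi(1-s)^2-\H^2(E_1\cap N_2)-\H^2(E_2\cap N_1).\]
Hence $\beta(s)\le\cE(f)+\H^2(E_1\cap N_2)+\H^2(E_2\cap N_1)$.

Set $\omega=\min\{1,(4|w_1|/\kappa-1)_+\}$ and $\zeta=(1-\omega^2)z_1$. By \eqref{layer}, $\omega=0$ on $f(X_1)$ and $\omega=1$ on $N_2$. The tangential differential of $\zeta$ is $(1-\omega^2)z_1$ plus a map of rank at most one and norm at most $M\omega\tau_1$. So
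\[J\zeta\le1-\omega^2+M\omega\tau_1\le1-\tfrac12\omega^2+M\tau_1^2.\]
By \eqref{parity}, $\int_{E_1}J\zeta\ge\pi$. With \eqref{excess} and \eqref{tilt} this gives $\H^2(E_1\cap N_2)\le\int_{E_1}\omega^2\le M\cE(f)$. The other term is symmetric.

$2^\circ$ Let $A$ be the annulus $\{1-\s<|y|\le1\}$ of $P_1$. The loop $z_1\circ f|_{X_2}$ does not wind around points of $A$. By \eqref{parity}, almost every point of $B=A\cap z_1(E_2)$ has at least two preimages in $F$. So $\H^2(B)\le\mu_1(A)$, and $\H^2(F\cap z_1^{-1}(B))=\H^2(B)+\mu_1(B)\le2\mu_1(A)$. Add the symmetric estimate.
\end{proof}

\begin{lem}\label{glue}
For each $f\in\sS_\d$ with $D(f)\ge0$ there is $\hat f\in\sS_0$ such that, for $-\frac12\le\lambda\le1$,
\[W_\lambda(\hat f)\le W_\lambda(f)+M\d\sqrt{\cE(f)}+M\d^2.\]
\end{lem}

\begin{proof}
We may assume that $f$ is confined. Let $p$ be the nearest point projection to $\bar B(0,\d)$. On $N_i$ set
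\[\psi=\id-s^{-1}(|z_i|-1+s)\,p\circ w_i,\]
and let $\psi=\id$ on the rest of $H_\d$. The map $w\mapsto w-\chi p(w)$ is 1-Lipschitz for $\chi\in[0,1]$. So $|d\psi(v)|^2\le|z_i(v)|^2+(|w_i(v)|+\d/s)^2$ for unit tangent vectors $v$, and $J\psi\le1+M\d\tau_i+M\d^2$ on $F\cap N_i$. Also $\int_{F\cap N_i}\tau_i^2\le2\beta(s)\le M\cE(f)$ and $\H^2(F)\le2\pi$. By \eqref{weight} and Cauchy--Schwarz, $\psi\circ f$ satisfies the required estimate.

The map $\psi\circ f$ sends $X_i$ to itself and moves its points by at most $\d$. Set $\hat f(x)=\psi(f(2x))$ on $\frac12\Sigma$. On the collar $\Delta_i\bs\frac12\Delta_i$, use the normalized linear homotopy in $X_i$ from this boundary map to the identity. The collars have images of measure zero.
\end{proof}

\begin{cor}\label{overlap}
Let $0<h\le\frac12$ and $\e\ge0$, and suppose that $D+ha\le\e$ on $\sS_0$. Then every $f\in\sS_\d$ with $D(f)\ge0$ satisfies
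\[\cE(f)\le a(f)\le2\e/h+M\d^2/h^2.\]
\end{cor}

\begin{proof}
We have $\cE(f)\le a(f)$ by definition. Lemma \ref{glue} with $\lambda=-h$ then gives $ha(f)\le\e+M\d\sqrt{a(f)}+M\d^2$.
\end{proof}

\subsection{Comparison with competitors in the sense of sets}

Fix $\eta$, and dilate $\cU(K_C,\eta)$ to $U=(1-\eta)^{-1}\cU(K_C,\eta)\subset\R^n$. Then $K_C\cap\bar U=\Delta_1\cup\Delta_2$, and $\pa U$ coincides with $\{|z_i|=1\}$ near $X_i$. For small $\d$ we have $H_\d\subset\bar U$.

\begin{pro}\label{dict}
Let $\d>0$ be small, depending on $\eta$ and $c_0$.

$1^\circ$ If $K_C$ has a $\d$-sliding competitor in $\bar U$ of measure less than $2\pi$, then $D(f)>0$ for some $f\in\sS_{2\d}$.

$2^\circ$ If $f\in\sS_\d$, $D(f)>0$ and $f|_X$ is Lipschitz, then $K_C$ has a $3\d$-sliding competitor in $\bar U$ of measure less than $2\pi$ that meets $\pa U$ exactly in $f(X)$.

$3^\circ$ $K_C$ is minimal if and only if $D\le0$ on $\sS_0$.
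\end{pro}

\begin{proof}
$1^\circ$ Let $F_0$ be the competitor. We claim that, after adding a compact null set to $F_0$, each neighborhood of $F_0$ contains the image of a continuous map from a model that satisfies \eqref{bc}. In the Almgren setting this follows from the definition.

In the topological setting, write $F_0=\varphi_1(E')$ with $E'=E\cap\bar U$. The set $(K_C\bs U)\cup\{\infty\}$ is contractible. So Alexander duality and excision, with coefficients in $\Z_2$, identify the map
\[H_{n-3}(\R^n\bs(K_C\cup\bar U))\longrightarrow H_{n-3}(\R^n\bs E)\]
with the coboundary $\Z_2^2=H^1(X)\to\check H^2(E',X)$. The three nonzero classes on the left are represented by Euclidean spheres that link $P_1$ only, $P_2$ only, and both. For the last one, take a large sphere in an $(n-2)$-dimensional subspace transversal to both planes. Since $E$ is a competitor, the map is injective. Thus $\check H^1(E')\to H^1(X)$ is zero.

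It follows that $X_i$ bounds modulo 2 in each open neighborhood of $E'$ in $\bar U$. It is therefore a product of squares in the fundamental group, and extends to a map from a disc with cross-caps. Add to $E'$ a segment from $X_1$ to $X_2$; then the two maps can be made to agree at $0$. Composing with $\varphi_1$ proves the claim.

Project orthogonally to $\R^4$, which preserves \eqref{bc}. By Theorem \ref{poly} and the remarks after it, there is a continuous semialgebraic map $\tilde f$, within $3\e$ of a map satisfying \eqref{bc}, whose image has measure at most $\H^2(F_0)+\e$. Then $f=p_Q\circ((1+4\e)\tilde f)$ satisfies
\be\label{approx}f\in\sS_{\d+M\e},\qquad D(f)\ge2\pi-(1+4\e)^2(\H^2(F_0)+\e).\ee
Take $\e$ small.

$2^\circ$ We may assume that $f$ is confined. A $C^1$ triangulation of the graph of $f$ gives a polyhedron $\Pi$ and a homeomorphism $h:\Pi\to\Sigma$ such that $h$ and $f\circ h$ are Lipschitz. Approximate $h^{-1}$ by a Lipschitz map $k$ that sends $X$ to the boundary subcomplex $h^{-1}(X)$. Then $f\circ h\circ k$ is Lipschitz, with image in $F$. Collars mapped into $f(X)$, as in Lemma \ref{glue}, restore the boundary values $f|_X$.

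Next multiply this map by $1-\e$ and add the collars $\{tf(x):x\in X,\ 1-\e\le t\le1\}$, as in \cite[Proposition 5.10]{St}. For small $\e$ we get a Lipschitz map $f_1$ from a model $\Sigma$ to $\bar U$, equal to $f$ on $X$. Its image has measure less than $2\pi$ and meets $\pa U$ exactly in $f(X)$.

Extend $(f-\id)|_X$ to a Lipschitz map $v$ on $\pa U$ with $|v|\le\d$. Let $\rho$ be the gauge of $U$, which is 1-Lipschitz. On $\pa U$ set $\varphi_t(x)=(x+tv(x))/\rho(x+tv(x))$. This moves points of $X$ by at most $2\d/(1-\d)<3\d$. Set $\varphi_1=f_1$ on $\Sigma$. The resulting map on $\pa U\cup\Sigma$ is Lipschitz, because $\Sigma$ meets $\pa U$ orthogonally. Since $\bar U$ is convex, $\varphi_1$ extends to a Lipschitz map of $\bar U$, and $\varphi_t$ extends to a homotopy in $\bar U$ from $\id$ to $\varphi_1$.

This settles the Almgren setting. In the topological setting we must also check that $\Sigma\cup(K_C\bs U)$ is a competitor in $U$. Let $B$ be a convex set containing the cross-caps, with $\bar B\subset U$. A sphere outside $B$ that is nonzero in $H_{n-3}(\R^n\bs K_C;\Z_2)$ links some $P_i$ modulo 2. Hence it links $\Sigma_i\cup(P_i\bs U)$, as required.

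$3^\circ$ Suppose that $K_C$ is not minimal. After a dilation, it has a better competitor in $U$. Then \eqref{approx} holds with $\d=0$, and $\cE(f)\le2\pi$. For small $\e$, Lemma \ref{glue} gives an element of $\sS_0$ with positive deficit. Conversely, if $f\in\sS_0$ has positive deficit, the construction in $2^\circ$ has $v=0$. So $\varphi_1$ extends by the identity to a deformation, and $K_C$ is not minimal.
\end{proof}

\subsection{Convexity and an explicit angle}

Let $\cM$ be the set of $C$ with $\|C\|<1$ for which $K_C$ is minimal. By Proposition \ref{dict} it does not depend on $n$. The class $\sS_0$ does not depend on $C$. We write $D_C$ and $a_C$ when the metric varies.

\begin{thm}\label{convex}
The set $\cM$ is convex and relatively closed in $\{\|C\|<1\}$. It contains $\{\|C\|\le\frac13\}$. It does not contain $c\,\mathrm{Id}$ for $c>\frac12$.
\end{thm}

\begin{proof}
Fix $f\in\sS_0$. The function $\sqrt{\det}$ is concave on positive definite $2\times2$ matrices, and $g_C$ is affine in $C$. Integrating over $F$, we see that
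\be\label{conv}C\mapsto D_C(f)\text{ is convex and continuous.}\ee
This gives the first assertion.

For $C=0$, the loop $z_i\circ f|_{X_j}$ is constant when $j\ne i$. By \eqref{parity}, $z_i$ maps the symmetric difference $E_1\triangle E_2$ onto almost all of $\Delta_i$. For orthogonal planes one has $Jz_1+Jz_2\le1$ (cf.\ \cite{Mo84}), since each Jacobian is at most half the squared Hilbert--Schmidt norm. So $\H^2(E_1\triangle E_2)\ge2\pi$. As $g_C\le2g_0$ for every $C$, we get
\be\label{zero}D_0(f)\le-a_0(f)\le-\tfrac12a_C(f).\ee
On the other hand, \eqref{excess} gives $D_C(f)\le a_C(f)\le2a_0(f)$ for every $C$. Hence, for $\|C\|<t<1$,
\[D_C(f)\le(1-t)D_0(f)+tD_{C/t}(f)\le(3t-1)a_0(f).\]
Letting $t$ decrease to $\|C\|$ gives the second assertion.

The last assertion is a case of Lawlor's result \cite{La}; we include a proof. Let $c=\cos\alpha$ with $\alpha<\frac\pi3$, and write $P_j=\mathbb Ce_j$ with $|e_j|=1$. Multiplication by $e^{i\theta}$ is an isometry, and its orbits meet the plane $P=\R e_1+\R e_2$ orthogonally. So a curve $\gamma\subset P$ sweeps out an area at most $2\pi\int_\gamma|x|\,d\H^1$.

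In polar coordinates on $P$, let $\Psi(r,\phi)=(r^2,2\phi)$. For $\gamma$ in the sector between $e_1$ and $e_2$, this bound equals $\pi\H^1(\Psi(\gamma))$. Since $2\alpha<\frac{2\pi}3$, the Steiner tree of $0,\Psi(e_1),\Psi(e_2)$ has length less than 2. Its preimage in the sector contains semialgebraic paths $\gamma_j$ from $0$ to $e_j$. The map $f(re^{i\theta}e_j)=e^{i\theta}\gamma_j(r)$ belongs to $\sS_0$ and has positive deficit.
\end{proof}

\section{Properties of sliding competitors}

In this section $f\in\sS_\d$ is confined and $0<L\le1$. Constants $M_L$ may depend on $c_0$ and $L$.

\subsection{Slices with small excess}

Call $y\in\Delta_i$ \emph{simple} if $F\cap z_i^{-1}(y)$ is a single point, and write this point as $y+u_i(y)$. For a circle $S\subset\{y\in P_i:1-s<|y|<1\}$ that surrounds $0$, set
\[\Gamma=F\cap z_i^{-1}(S),\qquad e(S)=\H^1(\Gamma)-\H^1(S)\ge0.\]
The next lemma replaces $\Gamma$ by a Lipschitz graph. It is essential that the cost is quadratic in $e(S)$.

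\begin{lem}\label{slice}
Suppose that $e=e(S)$ is small, depending on $L$.

$1^\circ$ The points of $S$ that are not simple have total length at most $e$. For simple points $y,y'\in S$ we have $|u_i(y)-u_i(y')|\le M\sqrt e$.

$2^\circ$ There is a semialgebraic $L$-Lipschitz map $v$ on $S$, with values in the convex hull of $\{u_i(y):y\in S\text{ simple}\}$, with the following property. Put $\gamma(y)=y+v(y)$. There is a compact semialgebraic set $Z\supset\Gamma\cup\gamma(S)$, with $\H^2(Z)\le M_Le^2$, in which the inclusion of $\Gamma$ is homotopic to $\gamma\circ z_i$.
\end{lem}

\begin{proof}
$1^\circ$ The set $\Gamma$ is a finite graph. Suppose that $z_i:\Gamma\to S$ were null-homotopic. Then $z_i\circ f$, restricted to $\Sigma_i\cap f^{-1}(\Gamma)$, would extend with values in $S$ over the part of $\Sigma_i$ that $z_i\circ f$ sends inside $S$. On the rest of $\Sigma_i$, project $z_i\circ f$ radially to $S$. We would get a map $\Sigma_i\to S$ of degree one on $X_i$, which is impossible because $X_i$ bounds modulo 2. Hence $\Gamma$ contains a simple closed curve $\Gamma_0$ with $z_i(\Gamma_0)=S$.

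The measure $\nu=z_{i\#}(\H^1|_\Gamma)-\H^1|_S$ is positive, has mass $e$, and dominates length on the set of non-simple points. Let $y\ne y'$ be simple. The points above them cut $\Gamma_0$ into two arcs, which project onto the two arcs of $S$ between $y$ and $y'$. For either of the latter, say $I$, we get
\be\label{arc}\sqrt{|I|^2+|u_i(y)-u_i(y')|^2}\le|I|+\nu(I).\ee
This proves $1^\circ$.

$2^\circ$ If $e=0$, then $\Gamma$ is a translate of $S$ together with finitely many points, and we obtain $Z$ by joining these points to the circle by segments. Suppose that $e>0$.

Let $B\subset S$ consist of the non-simple points, and of the simple $y$ such that $|u_i(y)-u_i(y')|>\frac L4|y-y'|$ for some simple $y'\in S$. By \eqref{arc}, a point of the second kind belongs to an arc $I$ with $|I|\le M_L\nu(I)$. The maximal inequality gives $\H^1(B)\le M_Le$. Since $B$ is semialgebraic, it is covered by the interiors of finitely many disjoint closed arcs $I_k$, with $\sum|I_k|\le M_Le\le1$.

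Set $v=u_i$ outside these interiors. On $I_k$, interpolate between the endpoint values, linearly in the coordinate along the chord. Then $v$ is $\frac L4$-Lipschitz for arclength, hence $L$-Lipschitz.

The set $Y=\bigcup_k[(\Gamma\cap z_i^{-1}(I_k))\cup\gamma(I_k)]$ has length at most $M_Le$. Over each component of $Y$, take the cone with vertex at a point of that component. A component of length $l$ gives a cone of area at most $l^2$. Let $Z$ be the union of $\Gamma$, these cones, and the segments joining their vertices. Then $Z$ is path connected, contains $\gamma(S)$, and has measure at most $M_Le^2$.

The inclusion and $\gamma\circ z_i$ agree except over the interiors of the $I_k$. Let $Y_k$ be the component of $Y$ containing $\gamma(I_k)$. On $\Gamma\cap Y_k$ both maps take values in the cone over $Y_k$, which is contractible. So they are homotopic there relative to the two endpoints of $\gamma(I_k)$. Every other component of $Y$ is a component of $\Gamma$, because the endpoints of the $I_k$ are simple. On such a component both maps are null-homotopic in $Z$. These homotopies fit together.
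\end{proof}

\subsection{Cutting and rescaling}

\begin{pro}\label{step}
There is $\e_0=\e_0(c_0,L)>0$ with the following property. Let $\s\in\{s,s/4\}$, and suppose that $\d\le\e_0$ and $\beta(\s)\le\e_0$. Then there are $t\in(1-\frac\s2,1-\frac\s3)$ and $f'\in\sS_{M\sqrt{\beta(\s)}}$ such that $f'-\id$ is $L$-Lipschitz on each $X_i$, and
\begin{align}
t^2D(f')&\ge D(f)+\beta(\s/4),\label{sD}\\
t^2\cE(f')&\le\cE(f)-\beta(\s/4),\label{sE}\\
t^2a(f')&\ge a(f)-3\beta(\s).\label{sa}
\end{align}
\end{pro}

\begin{proof}
Write $\beta=\beta(\s)$. For a family of concentric circles $S_r$ of radii $r$, the coarea formula gives
\be\label{coarea}\int e(S_r)\,dr\le\mu_i\Big(\bigcup_rS_r\Big).\ee

$1^\circ$ \emph{The new center.} Let $\e\le\frac18$ be small, depending on $c_0$. In $P_i$ fix a center at distance $\s/3$ from $0$, and let the radius vary in $(1-\frac\s3-\e\s,1-\frac\s3)$. On each such circle, the minimum of $|y|$ lies in $(1-\s,1-\frac{2\s}3)$ and the maximum lies in $(1-\e\s,1)$. By \eqref{coarea} one of them, $S_i^0$, has $e(S_i^0)\le\beta/(\e\s)$.

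For small $\e_0$, Lemma \ref{slice} gives a simple point $y_i\in S_i^0$ with $|y_i|>1-2\e\s$. Set $b_i=u_i(y_i)$. By \eqref{hull}, $|b_i|\le\d+4\e\s/\kappa$. The planes $b_1+P_1$ and $b_2+P_2$ meet at a point $q$ with $|q|\le M(|b_1|+|b_2|)$. We choose $\e$, and then $\e_0$, so that $|q|\le\s/12$.

$2^\circ$ \emph{The new radius.} For $t\in(1-\frac\s2,1-\frac\s3)$, let $S_i(t)\subset P_i$ be the circle of center $z_i(q)$ and radius $t$. It lies in $\{1-\s<|y|<1-\frac\s4\}$ and meets $S_i^0$. Set
\[e(t)=e(S_1(t))+e(S_2(t)),\qquad m(t)=\int_t^{1-\s/3}e(r)\,dr\le\beta.\]
Let $T$ be the set of $t$ such that $e(t)\le24\beta/\s$ and the points of $S_i(t)\cap S_i^0$ are simple for $i=1,2$. The first condition excludes a set of measure at most $\s/24$. By Lemma \ref{slice}, the second excludes one of measure at most $M\beta$. So $T$ has measure at least $\s/12$.

With $M_L$ as in Lemma \ref{slice}, some $t\in T$ satisfies $2M_Le(t)^2\le m(t)$. Otherwise $e>0$ on $T$, and almost everywhere on $T$ we would have $m>0$ and $-(\sqrt m)'\ge(8M_L)^{-1/2}$. This gives $\sqrt\beta\ge\frac\s{12}(8M_L)^{-1/2}$, which is false for small $\e_0$.

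Fix this $t$. Let $\Gamma_i,v_i,\gamma_i,Z_i$ be given by Lemma \ref{slice} for $S_i(t)$, and put $Z=Z_1\cup Z_2$. Since $S_i(t)$ and $S_i^0$ share a simple point,
\be\label{small}|v_i-b_i|\le M\sqrt\beta,\qquad2\H^2(Z)\le m(t).\ee

$3^\circ$ \emph{The new map.} Let $O_i=\{x\in\Sigma:|z_i(f(x)-q)|\ge t\}$. Since $f(O_i)\subset N_i$, these two sets are disjoint. The set $O_i$ contains the disjoint closed sets $X_i$ and $f^{-1}(\Gamma_i)$, and the latter contains the frontier of $O_i$ in $\Sigma$.

Let $\theta_i:O_i\to S_i(t)$ be the radial projection of $z_i\circ f$, and consider $\gamma_i\circ\theta_i:O_i\to Z_i$. On $f^{-1}(\Gamma_i)$ it is homotopic in $Z_i$ to $f$, by Lemma \ref{slice}. On $X_i$ it is homotopic to $x\mapsto\gamma_i(z_i(q)+tx)$, because $\theta_i|_{X_i}$ has degree one. By homotopy extension, these two boundary maps extend together to a continuous map $O_i\to Z_i$, which we may take semialgebraic.

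Replace $f$ by this map on $O_i$, for $i=1,2$. Call the result $\tilde f$, and set $f'=(\tilde f-q)/t$. As $w_i(q)=b_i$, we have on $X_i$
\[f'(x)=x+t^{-1}\big(v_i(z_i(q)+tx)-b_i\big).\]
Together with \eqref{small}, this gives the stated boundary properties.

The removed set $F_{\rm out}=f(O_1\cup O_2)$ has measure at least $2\pi(1-t^2)+m(t)+\beta(\s/4)$, by \eqref{coarea}. The image of $\tilde f$ lies in $(F\bs F_{\rm out})\cup Z$. Thus
\[t^2D(f')\ge D(f)+m(t)+\beta(\s/4)-\H^2(Z).\]
A point outside $F_{\rm out}\cup Z$ has the same preimages under $f$ and $\tilde f$. By Lemma \ref{layers} $2^\circ$,
\[a(f)-2\beta-\H^2(Z)\le t^2a(f')\le a(f)+\H^2(Z).\]
These inequalities and \eqref{small} give \eqref{sD}--\eqref{sa}.
\end{proof}

\section{Sliding stability for unions of two planes}

\begin{thm}\label{main}
Let $n\ge4$ and $\|C\|<1$. In the Almgren setting, and also in the $\Z_2$-topological setting, the following are equivalent.

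$1^\circ$ $C$ is an interior point of $\cM$.

$2^\circ$ For every $\eta$ there is $\d>0$ such that $K_C$ is $(\eta,\d)$-sliding stable in $\R^n$.

$3^\circ$ $K_C$ is sliding stable in $\R^n$.

$4^\circ$ For some $\eta,\d,L>0$, the cone $K_C$ minimizes measure among those $\d$-sliding competitors whose intersection with $\pa\cU$ is $(\id+v)(K_C\cap\pa\cU)$, with $|v|<\d$ and $v$ $L$-Lipschitz on each circle.
\end{thm}

The implications $2^\circ\Rightarrow3^\circ\Rightarrow4^\circ$ are immediate. We prove the other two.

\subsection{Interior points are sliding stable}

\begin{proof}[Proof of $1^\circ\Rightarrow2^\circ$]
In this proof constants may depend on $C$, and $L=1$. Choose $\lambda\in(0,1)$ with $C/(1-\lambda)\in\cM$. By \eqref{conv} and \eqref{zero}, $D+\frac\lambda2a\le0$ on $\sS_0$. Corollary \ref{overlap} gives
\be\label{coerc}\cE(f)\le a(f)\le M\d^2\qquad\text{for all }f\in\sS_\d\text{ with }D(f)\ge0.\ee

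By Proposition \ref{dict} $1^\circ$, it suffices to show that $D\le0$ on $\sS_\d$ for some $\d>0$. Suppose not. Then
\[R(\d)=\inf\{\cE(f)/D(f):f\in\sS_\d,\ D(f)>0\}\]
is finite, nonnegative and nonincreasing for $\d>0$. The infimum may be taken over confined maps.

Let $\d$ be small, and let $f\in\sS_\d$ be confined, with $D(f)>0$. By Lemma \ref{layers} and \eqref{coerc}, $\beta(s)\le M\d^2$. So Proposition \ref{step} applies with both values of $\s$.

With $\s=s/4$ we get a map in $\sS_{M\sqrt{\beta(s/4)}}$ with positive deficit. Apply \eqref{coerc} to it, and use \eqref{sa}. This gives $a(f)\le M\beta(s/4)$, that is,
\[\beta(s/4)\ge c\,(\cE(f)+D(f))\]
with $c=c(C)>0$. With $\s=s$ we get $f'\in\sS_{M\d}$ with positive deficit, and by \eqref{sD} and \eqref{sE},
\[0\le\frac{\cE(f')}{D(f')}\le\frac{\cE(f)-cD(f)}{D(f)+c\,\cE(f)}\le\min\Big\{\frac{\cE(f)}{D(f)}-c,\ \frac1c\Big\}.\]
Hence $R(M\d)\le\min\{R(\d)-c,1/c\}$ for all small $\d$. So $R(0+)$ is finite and $R(0+)\le R(0+)-c$, a contradiction.
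\end{proof}

\subsection{Sliding stable unions are interior points}

\begin{proof}[Proof of $4^\circ\Rightarrow1^\circ$]
Take $c_0\in(\|C\|,1)$. By Proposition \ref{dict} $2^\circ$ there is a small $\d_0>0$ such that
\be\label{hyp}D_C(f)\le0\quad\text{if }f\in\sS_{\d_0}\text{ and }f-\id\text{ is }\d_0\text{-Lipschitz on each }X_i.\ee
Put $C_h=(1+h)C$. Since $\cM$ is convex and contains a neighborhood of $0$, it suffices to find $\e>0$ with $C_\e\in\cM$.

We first transfer \eqref{hyp} to nearby metrics. For small $h>0$, let $\Phi$ be a linear isometry from $(\R^4,g_{C_h})$ to $(\R^4,g_C)$ with $\|\Phi-\id\|\le Mh$. In the next two paragraphs $z_i,w_i,p_Q$ refer to $g_C$.

Let $f$ belong to the class $\sS_{\d_0/2}$ for the metric $g_{C_h}$, with $f-\id$ $\frac{\d_0}2$-Lipschitz on each $X_i$. On $X_i$ we have $|z_i\circ\Phi\circ f|\ge1-Mh$. So for a suitable $M$, the map $p_Q\circ((1+Mh)\Phi\circ f)$ sends $X_i$ into $\{|z_i|=1\}$. By the formula for $p_Q$, it differs from $f$ on $X_i$ by $O(h)$ in Lipschitz norm. For small $h$ we may apply \eqref{hyp} to it. As $p_Q$ is 1-Lipschitz, we get
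\be\label{first}D_{C_h}(f)\le Mh.\ee

If $f\in\sS_0$, a smaller dilation is enough. For $x\in X_i$ we have $|\Phi x|=1$ and $|w_i(\Phi x)|\le Mh$, so $|z_i(\Phi x)|\ge1-Mh^2$. The same argument with the factor $1+Mh^2$ gives
\be\label{second}D_{C_h}\le Mh^2\quad\text{on }\sS_0.\ee

Now fix $\d>0$ small, depending on $\d_0$ and $c_0$. Set $h=\sqrt\d$, and take $\e\in(0,h/2)$ small, depending on $\d$. From here on, all objects refer to the metric $g_{C_\e}$. We have $C_\e=(1-\lambda)C_h$ with $\lambda\ge h/4$. By \eqref{conv}, \eqref{zero} and \eqref{second}, $D+\frac h8a\le Mh^2$ on $\sS_0$.

Let $f\in\sS_\d$ be confined, with $D(f)>0$. Corollary \ref{overlap} and Lemma \ref{layers} give
\[\beta(s)\le M(h+\d^2/h^2)\le M\sqrt\d.\]
So Proposition \ref{step} applies with $L=\d_0/2$ and both values of $\s$.

With $\s=s$ we get a map in $\sS_{M\d^{1/4}}\subset\sS_{\d_0/2}$. Its deficit is at least $\beta(s/4)$ by \eqref{sD}. It is at most $M\e$ by \eqref{first}, used with $\e$ in place of $h$. Thus $\beta(s/4)\le M\e$. With $\s=s/4$ we then get $f'\in\sS_{M\sqrt\e}\subset\sS_\d$ such that
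\[D(f')\ge(1-s/12)^{-2}D(f).\]
After confining $f'$ we can repeat this indefinitely within $\sS_\d$. That is impossible, since $D\le2\pi$. Hence $D\le0$ on $\sS_\d\supset\sS_0$, and $C_\e\in\cM$ by Proposition \ref{dict} $3^\circ$.
\end{proof}

\subsection{Minimal cones that are not sliding stable}

\begin{cor}\label{counter}
Let $n\ge4$. In each of the two settings the following hold.

$1^\circ$ A union of two planes whose characteristic angles both exceed $\arccos\frac13$ is minimal and sliding stable in $\R^n$.

$2^\circ$ There is $\alpha^*\in[\frac\pi3,\arccos\frac13]$ such that the union with both angles equal to $\alpha>0$ is minimal if and only if $\alpha\ge\alpha^*$, and sliding stable if and only if $\alpha>\alpha^*$.

$3^\circ$ For each $r\in(0,1]$ there is a minimal union of two planes, with angles satisfying $\cos\alpha_2=r\cos\alpha_1>0$, that is not $(\eta,\d)$-sliding stable for any $\eta$ and $\d$.
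\end{cor}

\begin{proof}
Parts $1^\circ$ and $2^\circ$ follow from Theorems \ref{convex} and \ref{main}. For $3^\circ$, suppose that $\mathrm{diag}(c,rc)\in\cM$ with $c\ge0$. Then $\mathrm{diag}(rc,c)\in\cM$, since the two cones are isometric. By convexity $\frac12(1+r)c\,\mathrm{Id}\in\cM$, so $c\le1/(1+r)<1$. Hence there is a largest such $c$, and it is at least $\frac13$. The corresponding matrix belongs to $\cM$ but not to its interior.
\end{proof}

\section{Topological stability for the minimal cones of $\R^3$}

\begin{thm}\label{R3}
Let $K$ be a plane, a $\Y$ set or a $\T$ set, and let $0<\eta<\frac12$. There is $\d>0$ such that $K$ is $(\eta,\d)$-$G$-topological stable, and hence $(\eta,\d)$-$G$-topological sliding stable, in $\R^n$ for all $n\ge3$ and all abelian groups $G\ne0$.
\end{thm}

\begin{proof}
By Proposition \ref{ambient} we may take $n=3$. There are $k\in\{2,3,4\}$ points $p_i$, with $|p_i-p_j|=1$ for $i\ne j$, such that the components of $\R^3\bs K$ are
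\[\Omega_i=\{x:\langle x,p_i-p_j\rangle>0\text{ for all }j\ne i\}.\]
Let $\ell_0=i$ on $\Omega_i$. A \emph{labelling} is a function $\ell:\R^3\to\{1,\dots,k\}$ of locally bounded variation that equals $\ell_0$ outside $\cU$; see \cite{AFP} for the facts on such functions used below. On $\pa\cU$, $\ell$ denotes the inner trace. Let $\cP(\ell)$ be the measure of the jump set in $\cU$, and set
\[\cP_\d(\ell)=\cP(\ell)+\H^2(\{x\in\pa\cU\bs V_\d:\ell\ne\ell_0\}).\]
Up to an additive constant, this is the measure of the jump set in the open set $B(0,2)\bs V_\d$. So it is lower semicontinuous and has a minimizer $\ell_\d$.

Let $F$ be as in Definition \ref{strong}, with $\H^2(F\cap\bar\cU)<\infty$. The sets $\Omega_i\bs\bar\cU$ lie in different components of $\R^3\bs(F\cup V_\d)$. Give these components the labels $i$, and all others the label 1. This labelling has $\cP_\d\le\H^2(F\cap\bar\cU)$. It therefore suffices to show that $\cP_\d(\ell_\d)\ge\cP(\ell_0)$ for small $\d$.

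Let $\nu$ be the outer normal of $\cU$. Let $n_{ij}$ be the normal from $\{\ell=i\}$ to $\{\ell=j\}$ along their interface $I_{ij}$. The divergence theorem gives the paired calibration inequality of \cite{LM}:
\be\label{cal}\int_{\pa\cU}\langle p_\ell,\nu\rangle=\sum_{i<j}\int_{I_{ij}\cap\cU}\langle p_j-p_i,n_{ij}\rangle\le\cP(\ell),\ee
with equality for $\ell_0$.

$1^\circ$ \emph{We have $\ell_\d\to\ell_0$ in $L^1$ as $\d\to0$.} Let $\ell$ be a subsequential limit. Then $\cP_\d(\ell)\le\cP(\ell_0)$ for every $\d>0$. So its jump set in $B(0,2)$ has no more measure than that of $\ell_0$. Inequality \eqref{cal}, written for $B(0,2)$, forces $n_{ij}=p_j-p_i$ almost everywhere. Hence $1_{\{\ell=i\}}$ is nondecreasing in every direction of $\Omega_i$. So for almost every $x$ with $\ell(x)=i$, we have $\ell=i$ almost everywhere on $x+\Omega_i$. If $x\notin\bar\Omega_i$, the open set $(x+\Omega_i)\bs\bar\Omega_i$ is unbounded, which contradicts $\ell=\ell_0$ outside $\cU$. Thus $\ell=\ell_0$.

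$2^\circ$ \emph{Only the adjacent labels occur near $K\cap\pa\cU$.} For $x\in K\cap\pa\cU$ let $I(x)=\{i:x\in\bar\Omega_i\}$, a set of at most three indices. If $x$ lies in an open face of $K$, the normals to $\pa\cU$ near $x$ lie in the plane of that face. If $x$ lies on a singular ray, they are parallel to that ray. So there is $r_x>0$ such that $B(x,2r_x)$ meets only the $\Omega_i$ with $i\in I(x)$, and
\be\label{normal}\langle p_i-p_j,\nu\rangle=0\quad\text{a.e.\ on }\pa\cU\cap B(x,2r_x),\text{ for }i,j\in I(x).\ee

Let $O=\{\ell_\d\notin I(x)\}$. For $r_x\le r\le2r_x$, let $v(r)$ be the volume of $O\cap B(x,r)$, and $P(r)$ the perimeter of $O$ in $\cU\cap B(x,r)$. Some label $i\in I(x)$ is adjacent to $O$ along at least a third of this perimeter. Give $O\cap B(x,r)$ the label $i$. For almost every $r$ this saves at least $P(r)/3$, costs at most $v'(r)$, and does not increase the boundary term of $\cP_\d$. So $P(r)\le3v'(r)$.

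By $1^\circ$, $v(2r_x)\to0$ as $\d\to0$. The relative isoperimetric inequality in the convex sets $\cU\cap B(x,r)$ then gives $v^{2/3}\le M_xv'$, with $M_x$ independent of $\d$ and $r$. If $v(r_x)>0$, integration gives $v(2r_x)\ge(r_x/(3M_x))^3$. Hence $v(r_x)=0$ for small $\d$.

$3^\circ$ \emph{Conclusion.} Finitely many balls $B(x,r_x)$ cover $K\cap\pa\cU$, and they cover $V_\d$ for small $\d$. By $2^\circ$ and \eqref{normal}, $\langle p_{\ell_\d}-p_{\ell_0},\nu\rangle=0$ almost everywhere on $V_\d$. On the rest of $\pa\cU$ its absolute value is at most $1_{\{\ell_\d\ne\ell_0\}}$. By \eqref{cal},
\[\cP_\d(\ell_\d)\ge\int_{\pa\cU}\langle p_{\ell_0},\nu\rangle=\H^2(K\cap\bar\cU).\qedhere\]
\end{proof}

\end{document}
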